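\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ml}{\langle}
\newcommand{\mr}{\rangle}
\newcommand{\ba}{\bar\alpha}
\newcommand{\bb}{\bar\beta}
\newcommand{\bG}{\mathbf{G}}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rk}{rk}
\renewcommand{\arraystretch}{1.2}

\begin{document}

\title[Extreme weights and positive flag curvature]{Extreme weights and positively curved reversible homogeneous Finsler metrics}
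\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

In the classification of homogeneous Riemannian manifolds of positive curvature \cite{Wa,AW,BB,WZ}, a basic tool is Schur's lemma, which produces commuting eigenvectors of the metric. For a Finsler metric the relevant inner product depends on the flag pole and need not be invariant under the isotropy group, so Schur's lemma gives much less. The even dimensional Finsler problem was nevertheless solved in \cite{XDHH}. For reversible metrics in odd dimensions, Xu and Deng \cite{XD} treated all spaces $G/H$ except those with $G$ simple and $\fh$ regular. Xu and Ziller \cite{XZ} then obtained the following theorem, of which we give a short proof.

\begin{main}[Xu--Ziller]
Let $G$ be a compact connected Lie group and $M=G/H$ a simply connected homogeneous space of odd dimension, with $\fh$ regular in $\fg$. Suppose that $M$ has a reversible $G$-invariant Finsler metric $F$ of positive flag curvature. Then $M$ has a $G$-invariant Riemannian metric of positive sectional curvature, or it is one of the following spaces, where $z\in\U(1)$, $q\in\Sp(1)$ and $A\in\SU(2)$:
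\begin{itemize}
\item[(a)] $\Sp(2)/\diag(z,z^3)$;
\item[(b)] $\Sp(2)/\diag(z,z)$;
\item[(c)] $\Sp(3)/\diag(z,z,q)$;
\item[(d)] $\SU(4)/\diag(zA,z,\bar z^3)$;
\item[(e)] $G_2/\SU(2)$, where $\SU(2)$ belongs to a long root.
\end{itemize}
\end{main}

Presentations of $M$ are identified if they differ by a covering of $G$ or by an ineffective kernel. Reversible means that $F(-y)=F(y)$. Regular means that, for suitable Cartan subalgebras $\ft_H\subset\ft$, each root plane of $\fh$ is a root plane of $\fg$. This is Case I of \cite{XD}, the case studied in \cite{XZ}; see also the survey \cite{DX}. We do not decide whether (a)--(e) admit positive flag curvature. For a special class of metrics they are excluded in \cite{XX}.

The proof in \cite{XZ} is an induction over fixed point sets of involutions, carried out for one simple group after another and followed by five curvature computations. It relies on \cite{XD} when $G$ is not simple, and on the arguments of \cite{WZ} when $G$ is exceptional. The proof below needs neither of these, and it uses no induction, fixed point sets or lists of subgroups. Its only inputs are Berger's rank inequality for Finsler metrics, standard facts on root systems, and the known positively curved metrics on spheres and Aloff--Wallach spaces.

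The main observation is that Schur's lemma survives at the \emph{vertices} of the convex hull of the isotropy weights. If the weight of the pole is a vertex, then distinct weight spaces are still orthogonal. It follows that $\fh$ is determined by the normal vector $w$ of the hyperplane $\ft_H\subset\ft$. If $w$ is not parallel to a difference of two roots, the vertices lead directly to the spheres and the Aloff--Wallach spaces. Otherwise $w$ is given by a node or an edge of the Dynkin diagram, and it suffices to inspect a subdiagram with at most four nodes.

Several ideas are taken from earlier work. Pairs of commuting roots as an obstruction go back to \cite{Wa}, and the study of roots with equal restriction to $\ft_H$ goes back to \cite{BB}. Propositions \ref{first} and \ref{h} are close relatives of Lemmas 3.10 and 3.9 in the arXiv version of \cite{XD}. Exploiting reversibility through elements that send the pole to its negative is a device of \cite{XD,XZ}, and poles chosen by an extremal property occur in Examples 2 and 5 of \cite[Section 3]{XZ}. What we add is the use of vertices and the reduction to nodes and edges.

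\section{Preliminaries}

Throughout, $M$ and $F$ are as in Theorem A. Then $H$ is connected, and after dividing by the ineffective kernel, $\fh$ contains no nonzero ideal of $\fg$. Fix a biinvariant inner product $\ml\cdot,\cdot\mr$ on $\fg$ and identify $\fm=\fh^\perp$ with the tangent space at $o=eH$.

If $G/H$ has an invariant Finsler metric of positive flag curvature, then $\rk G\le\rk H+1$ by \cite[Theorem 5.2]{XDHH}. As $\dim M$ is odd, equality holds, and there is an orthogonal splitting
$$\ft=\ft_H\oplus\R w,\qquad w\ne0.$$
We regard the root system $\Delta$ of $\fg$ as a subset of $\ft$. If $\R w$ contains a root, we take $w$ to be a root.

Let $\fg_\alpha=\fg_{-\alpha}$ be the root plane of $\alpha$, so that $[\fg_\alpha,\fg_\alpha]=\R\alpha$. Two roots \emph{commute} if their planes do, that is, if $\alpha\pm\beta\notin\Delta\cup\{0\}$. We use the standard coordinates for root systems, count $B_2$ as $C_2$ and $D_3$ as $A_3$, and recall from \cite[Chapter VI]{Bo}:
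\begin{itemize}
\item If two distinct roots have positive inner product, their difference is a root.
\item Two orthogonal roots commute, unless they are short roots of a subsystem $C_2$.
\item If $V\subset\ft$ is a subspace, each base of $\Delta\cap V$ extends to a base of $\Delta$.
\end{itemize}

Let $\Phi\subset\Delta$ consist of the roots which are not roots of $\fh$. By regularity,
$$\fm=\R w+\sum_{\alpha\in\Phi}\fg_\alpha .$$
The roots of $\fh$ lie in $\ft_H$, so $\Phi$ contains all roots which are not orthogonal to $w$. Write $\ba$ for the orthogonal projection of $\alpha$ to $\ft_H$. By the \emph{weights} we mean those of the maximal torus $T_H$ of $H$ on $\fm$, namely $0$ and the $\ba$ with $\alpha\in\Phi$. Let $\fm_\lambda=\fm_{-\lambda}$ be the real weight space of $\lambda$, taken to be $0$ if $\lambda$ is not a weight. Thus $\fm_0=\R w+\fg_w$ if $w$ is a root, and $\fm_0=\R w$ otherwise. Moreover,
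\begin{equation}\label{bracket}
[\fm_\lambda,\fm_\mu]\cap\fm\subset\fm_{\lambda+\mu}+\fm_{\lambda-\mu}.
\end{equation}

Put $E=\frac12F^2$ on $\fm$. For $y\ne0$ let $A_y\colon\fm\to\fm$ be the Hessian of $E$ at $y$ with respect to $\ml\cdot,\cdot\mr$. By homogeneity $\nabla E(y)=A_yy$. The vector $\eta(y)=[y,\nabla E(y)]$ satisfies
\begin{equation}\label{var}
\frac{d}{dt}\Big|_{t=0}E\big((\Ad_{\exp tX}y)_\fm\big)=\ml\nabla E(y),[X,y]\mr=\ml X,\eta(y)\mr
\quad\text{for all } X\in\fg.
\end{equation}
Since $E$ is $\Ad_H$-invariant, $\eta$ takes values in $\fm$. Hence
\begin{equation}\label{eta}
\eta(u)=[u,A_uu]\in\fm,\qquad d\eta_u(v)=[v,A_uu]+[u,A_uv]\in\fm .
\end{equation}
The following criterion also follows from the curvature formula \cite[Theorem 4.1]{XDHH}, but it has a short direct proof.

\begin{lem}\label{flat}
There are no linearly independent $u,v\in\fm$ with $[u,v]=0$, $\eta(u)=0$ and $d\eta_u(v)=0$.
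\end{lem}

\begin{proof}
Given such vectors, choose coordinates near $o$ in which the Killing fields of $u$ and $v$ are $\partial_{x^1}$ and $\partial_{x^2}$. Then $F(x,y)$ is independent of $x^1$ and $x^2$. The spray coefficients and the Riemann curvature are defined by
\begin{align*}
\bG^i&=\tfrac14g^{il}\big([F^2]_{x^ky^l}y^k-[F^2]_{x^l}\big),\\
R^i_k&=2\bG^i_{x^k}-y^j\bG^i_{x^jy^k}+2\bG^j\bG^i_{y^jy^k}-\bG^i_{y^j}\bG^j_{y^k}.
\end{align*}
For $y\ne0$ in the span of $u$ and $v$, the function $x\mapsto F(x,y)$ is the length of the Killing field of $y$. At the point $\exp(X)o$ this length equals $F((\Ad_{\exp(-X)}y)_\fm)$. So \eqref{var} gives $\bG^i(o,y)=\frac12g^{il}\ml\partial_{x^l},\eta(y)\mr$, and therefore $\bG^i$ and $\bG^i_{y^2}$ vanish at $(o,u)$. All four terms of $R^i_2$ then vanish at $(o,u)$. Thus the plane $u\wedge v$ with pole $u$ has flag curvature zero, a contradiction.
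\end{proof}

The next lemma is the only place where reversibility enters. For weights $\lambda$ and $\mu$, let $P(\lambda,\mu)$ be the convex hull of the weights lying in $\Z\lambda+\Z\mu$.

\begin{lem}\label{schur}
Suppose that $\lambda=0$ or that $\lambda$ is a vertex of $P(\lambda,\mu)$. Then $A_u$ preserves $\fm_\lambda$ and $\fm_\mu$ for all nonzero $u\in\fm_\lambda$.
\end{lem}

\begin{proof}
Let $L\subset T_H$ be the kernel of the character with weight $2\lambda$. Its elements send $u$ to $\pm u$, and $A_{-u}=A_u$, so $A_u$ commutes with $L$. Two weights give the same character of $L$ exactly when they differ by an element of $2\Z\lambda$. Hence, for $\nu\in\{\pm\lambda,\pm\mu\}$, the map $A_u$ sends the complex weight space of $\nu$ into the sum of those of the weights $\nu'=\nu+2k\lambda$, $k\in\Z$.

If $\nu'\ne\nu$, then $k\lambda\ne0$ is the midpoint of $\nu'$ and $-\nu$. Both points lie in the centrally symmetric polytope $P(\lambda,\mu)$, of which $\pm\lambda$ are vertices. This forces $k=\pm1$ and then $\nu'=-\nu$.
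\end{proof}

\section{Commuting roots}

We now turn the two lemmas into statements about roots.

\begin{prop}\label{first}
Let $\alpha,\beta\in\Phi$ commute, and let $\ba$ be a vertex of $P(\ba,\bb)$. Then $\fm_{\ba}+\fm_{\bb}\ne\fg_\alpha+\fg_\beta$.
\end{prop}

\begin{proof}
Suppose that the two spaces agree, and call them $W$. As $w\notin W$, we have $\ba\ne0$. Take a nonzero $u\in\fg_\alpha$. By Lemma \ref{schur}, $A_u$ preserves $W$, so \eqref{eta} gives
$$\eta(u)\in[\fg_\alpha,W]\cap\fm=\R\alpha\cap\fm=0,\qquad
d\eta_u(\fg_\beta)\subset[W,W]\cap\fm\subset\ft\cap\fm=\R w.$$
Since $\dim\fg_\beta=2$, some nonzero $v\in\fg_\beta$ has $d\eta_u(v)=0$. This contradicts Lemma \ref{flat}.
\end{proof}

\begin{cor}\label{lattice}
Let $\alpha,\beta\in\Phi\setminus\R w$ commute. Then $\Z\alpha+\Z\beta+\R w$ contains an element of $\Phi\setminus\R w$ other than $\pm\alpha$ and $\pm\beta$.
\end{cor}

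\begin{proof}
Otherwise $\fm_{\ba}+\fm_{\bb}=\fg_\alpha+\fg_\beta$, and $P(\ba,\bb)$ is the convex hull of $\pm\ba$ and $\pm\bb$. We may assume that $|\ba|\ge|\bb|$. Then $\ba$ is a vertex, contrary to Proposition \ref{first}.
\end{proof}

\begin{prop}\label{h}
A root $\beta$ belongs to $\fh$ if and only if $[\fg_\beta,\fm_0]=0$. Thus the roots of $\fh$ are those commuting with $w$ if $w$ is a root, and those orthogonal to $w$ if it is not.
\end{prop}

\begin{proof}
Let $\beta$ be a root of $\fh$, so that $\beta\perp w$. If $[\fg_\beta,\fm_0]\ne0$, then $w$ is a root which does not commute with $\beta$. The roots in their span are then $\pm w$, $\pm\beta$ and $\pm w\pm\beta$, and the pair $w+\beta$, $w-\beta$ violates Corollary \ref{lattice}.

Conversely, suppose that $\beta\in\Phi$ and $[\fg_\beta,\fm_0]=0$, so that again $\beta\perp w$. If $\beta+cw$ were a root for some $c\ne0$, it would have positive inner product with $\beta$, and $cw$ would be a root not commuting with $\beta$. Hence $\fm_{\bb}=\fg_\beta$. Let $u$ maximize $E$ on the Euclidean unit sphere of $\fm_0$. By Lemma \ref{schur}, $A_u$ preserves $\fm_0$ and $\fg_\beta$. In particular $\nabla E(u)=A_uu$ lies in $\fm_0$, and by maximality it is a multiple of $u$. Thus $\eta(u)=0$ and $d\eta_u(\fg_\beta)\subset[\fm_0,\fg_\beta]=0$, which contradicts Lemma \ref{flat}.
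\end{proof}

When $w$ is a root, many weights are multiple, and we use a second obstruction.

\begin{prop}\label{second}
Let $\alpha,\beta\in\Phi$ commute, and let $\ba$ be a vertex of $P(\ba,\bb)$. Then $\ba+\bb$ or $\ba-\bb$ is a weight.
\end{prop}

\begin{proof}
Suppose that neither is a weight, so that $\ba\ne0$. The centralizer $N$ of $H$ in $G$ is compact and preserves each $\fm_\lambda$. By Proposition \ref{h} its Lie algebra contains $\fm_0$. Moving nonzero vectors of $\fg_\alpha$ and $\fg_\beta$ by a common element of $N$, we find linearly independent commuting vectors $u\in\fm_{\ba}$ and $v\in\fm_{\bb}$ such that $u$ maximizes $E$ on $\Ad_Nu$. Then $\eta(u)\perp\fm_0$ by \eqref{var}. On the other hand, Lemma \ref{schur}, \eqref{bracket} and \eqref{eta} give
$$\eta(u)\in\fm_0+\fm_{2\ba},\qquad d\eta_u(v)\in\fm_{\ba+\bb}+\fm_{\ba-\bb}=0.$$
As $\ba$ is a vertex, $\fm_{2\ba}=0$. So $\eta(u)=0$ as well, which contradicts Lemma \ref{flat}.
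\end{proof}

\section{The position of $w$}

By Proposition \ref{h}, the vector $w$ determines $\fh$, and hence $M$. There are three cases.

\begin{lem}\label{cases}
After scaling $w$ and choosing a base of $\Delta$, one of the following holds:
\begin{itemize}
\item[(I)] $w$ is not a multiple of a difference of two roots;
\item[(II)] $w$ is a simple root;
\item[(III)] $w$ is the difference of two adjacent simple roots.
\end{itemize}
In cases {\rm(II)} and {\rm(III)} the Lie algebra $\fg$ is simple.
\end{lem}

\begin{proof}
If (I) and (II) fail, we can write $w=\alpha-\beta$ with roots $\alpha,\beta$, and $\R w$ contains no root. Then $\alpha$ and $\beta$ span a plane $V$ and their angle is not acute. If they were not a base of $\Delta\cap V$, they would form an angle of $90^\circ$ in $C_2$, or of $90^\circ$ or $120^\circ$ in $G_2$. But the difference of any such pair is a multiple of a root. So $\alpha$ and $\beta$ can be taken to be simple. Neither is orthogonal to $w$, hence both lie in $\Phi$, and by Corollary \ref{lattice} they are adjacent.

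In cases (II) and (III), $\fm_0$ lies in one simple ideal of $\fg$. The complementary ideal lies in $\fh$ by Proposition \ref{h}, and is therefore zero.
\end{proof}

Let us call $M$ \emph{standard} if $G'=[G,G]$ acts transitively and $M=G'/H'$ is one of the spheres $\SU(n+1)/\SU(n)$ and $\Sp(n)/\Sp(n-1)$, or an Aloff--Wallach space $\SU(3)/\diag(z^k,z^l,z^{-k-l})$ with $kl(k+l)\ne0$. The last condition says that the Lie algebra of the circle contains no root. The round metrics and the metrics of \cite{AW} have positive sectional curvature. They are invariant under $\Ad_{H'}$ and under $\Ad_T$, where $T=\exp\ft$. Since $H\subset H'T$, they are $G$-invariant. Theorem A thus follows from the next three results.

\begin{thm}
In case {\rm(I)}, $M$ is standard.
\end{thm}

\begin{proof}
Here $w$ is not a root, since $2\alpha=\alpha-(-\alpha)$. So the projection to $\ft_H$ is injective on $\Delta\cup\{0\}$, and $\fm_{\ba}=\fg_\alpha$ for all $\alpha\in\Phi$. Call $\alpha\in\Phi$ \emph{extreme} if $\ba$ is a vertex of the convex hull of all weights. Extreme roots exist because $M$ is not a circle, and their projections span $\ft_H$ because $\fh$ acts faithfully on $\fm$. Proposition \ref{first} says:
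\begin{equation}\label{ext}
\text{a root commuting with an extreme root is not in $\Phi$, hence is orthogonal to $w$.}
\end{equation}
Each component of $\Delta$ meets $\Phi$, since $\fh$ contains no nonzero ideal. So $\Delta$ is irreducible by \eqref{ext}, say of rank $n$.

Let $w'$ be the projection of $w$ to the span $\ft'$ of $\Delta$. By Proposition \ref{h}, $\Phi$ is the set of roots not orthogonal to $w'$, and in particular $w'\ne0$. Hence $\ft'+\ft_H=\ft$, and $G'$ is transitive. Its isotropy algebra is the sum of $\ft'\cap w'^\perp$ and the planes $\fg_\beta$ with $\beta\perp w'$.

\smallskip
\emph{Type $A_n$.} If $n$ of the $n+1$ coordinates of $w'$ agree, then $M=\SU(n+1)/\SU(n)$. For $n\le2$ the only other possibility is that $n=2$ and no root is orthogonal to $w'$, which gives an Aloff--Wallach space. For $n\ge3$ there are two linearly independent extreme roots. They do not commute by \eqref{ext}, so we may take them to be $e_1-e_2$ and $e_1-e_3$. Applying \eqref{ext} to both shows that the last $n$ coordinates of $w'$ agree.

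\smallskip
\emph{Type $C_n$, $n\ge2$.} We may assume that $2e_1$ or $e_1+e_2$ is extreme. In the first case $e_k\perp w'$ for $k\ge2$ by \eqref{ext}. In the second case $e_k\perp w'$ for $k\ge3$. Moreover $2e_1$ and $2e_2$ cannot both lie in $\Phi$, because their midpoint is extreme. Either way $w'$ is a multiple of some $e_i$, and $M=\Sp(n)/\Sp(n-1)$.

\smallskip
\emph{All other types.} Here the roots commuting with a given root $\alpha$ span $\ft'\cap\alpha^\perp$. Indeed, a long root can be taken to be the highest root, and then all simple roots but one are orthogonal to it. For the short root $e_1$ of $B_n$ or $F_4$ use the roots $e_i\pm e_j$ with $2\le i<j$, and for a short root of $G_2$ use the long root orthogonal to it. So by \eqref{ext} every extreme root is a multiple of $w'$. Hence $\dim\ft_H=1$ and $\dim\ft=2$. Since $n\ge2$, it follows that $w=w'$ is a multiple of a root, a contradiction.
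\end{proof}

\begin{thm}
In case {\rm(II)}, $M$ is standard or one of {\rm(b)}, {\rm(c)}, {\rm(e)}.
\end{thm}

\begin{proof}
We read off $\fh$ from Proposition \ref{h}. Types $A_1$ and $A_2$ give $\SU(2)$ and $\SU(3)/\diag(z,z,\bar z^2)$, and a long root of $C_n$ gives $\Sp(n)/\Sp(n-1)$. Short roots of $C_2$, $C_3$ and $G_2$ give (b), (c) and (e), respectively.

Roots of equal length are conjugate under the Weyl group. Thus in $B_n$ $(n\ge3)$ and $F_4$ we may assume that $w$ belongs to a subdiagram $B_3$. In $A_n$ $(n\ge3)$, $D_n$ and $E_n$, and for a short root of $C_n$ $(n\ge4)$, we may assume that it belongs to a subdiagram $A_3$. These cases and the long root of $G_2$ are excluded in Example 1.
\end{proof}

\begin{thm}
In case {\rm(III)}, $M$ is standard or one of {\rm(a)}, {\rm(d)}.
\end{thm}

\begin{proof}
Now $\R w$ contains no root, so the roots of $\fh$ are those orthogonal to $w$. Up to the Weyl group and sign, $w=e_1+e_2-2e_3$ in $A_2$ and $A_3$, which gives $\SU(3)/\SU(2)$ and (d). In $C_2$ we have $w=3e_1-e_2$, which gives (a).

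In every other case we may assume that the edge defining $w$ lies in a subdiagram $A_4$, $D_4$, $B_3$, $C_3$ or $G_2$. For the simply laced diagrams, $F_4$ and $G_2$ this is evident. In $B_n$ and $C_n$, a permutation of the coordinates moves any single edge next to the double edge. These five subdiagrams are excluded in Example 2.
\end{proof}

\section{Examples}

For each remaining subdiagram we exhibit commuting roots $\alpha,\beta\in\Phi$ in its span. Every root $\gamma$ with $\bar\gamma\in\Z\ba+\Z\bb$ lies in $\Z\alpha+\Z\beta+\R w$, and is therefore a root of the subdiagram. So the rest of $\Delta$ plays no role. In $G_2$ we write $\sigma$ for the short and $\tau$ for the long simple root. The other positive roots are $\sigma+\tau$, $2\sigma+\tau$, $3\sigma+\tau$ and $3\sigma+2\tau$.

\subsection{Example 1: $w$ is a root}
The third column lists, up to sign, the roots of the subdiagram which commute with $w$. By Proposition \ref{h} these belong to $\fh$ and the others to $\Phi$. The last column lists, up to sign, the nonzero weights which the others produce.
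$$
\begin{array}{c|c|c|c|c|c}
 & w & \text{roots of }\fh & \alpha & \beta & \text{weights}\\ \hline
A_3 & e_1-e_2 & e_3-e_4 & e_1-e_3 & e_2-e_4 & \ba,\ \bb\\
B_3 & e_1-e_2 & e_1+e_2,\ e_3 & e_1+e_3 & e_1-e_3 & \ba,\ \bb,\ \tfrac12(\ba+\bb)\\
B_3 & e_1 & e_2\pm e_3 & e_1+e_2 & e_3 & \ba,\ \bb\\
G_2 & \tau & 2\sigma+\tau & 3\sigma+2\tau & \sigma & \ba,\ \bb
\end{array}
$$
In the first three rows $\ba$ and $\bb$ are linearly independent, and in the last row $\ba=3\bb$. So in each row $\ba$ is a vertex of $P(\ba,\bb)$ and neither of $\ba\pm\bb$ is a weight. This contradicts Proposition \ref{second}.

\subsection{Example 2: $w$ is the difference of two adjacent simple roots}
The table lists all such $w$, up to automorphisms of the subsystem. Neither $\alpha$ nor $\beta$ is orthogonal to $w$, so both lie in $\Phi$. We write $x=\sum x_ie_i$, and $x=x_1\sigma+x_2\tau$ in $G_2$.
$$
\begin{array}{c|c|c|c|c}
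 & w & \alpha & \beta & \text{condition on } x\\ \hline
A_4 & e_1+e_2-2e_3 & e_1-e_4 & e_2-e_5 & 2x_1+x_3+2x_4=0\\
D_4 & e_1+e_2-2e_3 & e_1+e_4 & e_1-e_4 & 2x_2+x_3=0\\
B_3,\ C_3 & e_1+e_2-2e_3 & e_1+e_2 & e_3,\text{ resp. }2e_3 & x_1-x_2=0\\
B_3 & e_2-2e_3 & e_1+e_2 & e_1-e_2 & 2x_1+2x_2+x_3\in4\Z\\
C_3 & e_2-3e_3 & 2e_2 & e_1-e_3 & x_1+3x_2+x_3\in6\Z\\
G_2 & \sigma-\tau & 3\sigma+\tau & \sigma+\tau & x_1+x_2\in2\Z
\end{array}
$$
In each row the linear form in the last column vanishes on $w$, and the condition holds for $\alpha$ and $\beta$. It therefore holds on all of $\Z\alpha+\Z\beta+\R w$. But the only roots of the subdiagram satisfying it are $\pm\alpha$ and $\pm\beta$. This contradicts Corollary \ref{lattice} and completes the proof of Theorem A.

\begin{thebibliography}{XDHH}

\bibitem[AW]{AW} S.~Aloff and N.~Wallach, \emph{An infinite family of distinct 7-manifolds admitting positively curved Riemannian structures}, Bull. Amer. Math. Soc. \textbf{81} (1975), 93--97.

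\bibitem[BB]{BB} L.~B\'erard Bergery, \emph{Les vari\'et\'es riemanniennes homog\`enes simplement connexes de dimension impaire \`a courbure strictement positive}, J. Math. Pures Appl. \textbf{55} (1976), 47--67.

\bibitem[Bo]{Bo} N.~Bourbaki, \emph{Lie groups and Lie algebras, Chapters 4--6}, Springer, 2002.

\bibitem[DX]{DX} S.~Deng and M.~Xu, \emph{Recent progress on homogeneous Finsler spaces with positive curvature}, Eur. J. Math. \textbf{3} (2017); arXiv:1612.08372.

\bibitem[Wa]{Wa} N.~Wallach, \emph{Compact homogeneous Riemannian manifolds with strictly positive curvature}, Ann. of Math. \textbf{96} (1972), 277--295.

\bibitem[WZ]{WZ} B.~Wilking and W.~Ziller, \emph{Revisiting homogeneous spaces with positive curvature}, J. Reine Angew. Math. \textbf{738} (2018), 313--328.

\bibitem[XD]{XD} M.~Xu and S.~Deng, \emph{Towards the classification of odd dimensional homogeneous reversible Finsler spaces with positive flag curvature}, Ann. Mat. Pura Appl. \textbf{196} (2017); arXiv:1504.03018.

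\bibitem[XDHH]{XDHH} M.~Xu, S.~Deng, L.~Huang and Z.~Hu, \emph{Even dimensional homogeneous Finsler spaces with positive flag curvature}, Indiana Univ. Math. J. \textbf{66} (2017); arXiv:1407.3582.

\bibitem[XX]{XX} X.~Xu and M.~Xu, \emph{Very standard homogeneous Finsler manifolds with positive flag curvature}, arXiv:2505.01991.

\bibitem[XZ]{XZ} M.~Xu and W.~Ziller, \emph{Reversible homogeneous Finsler metrics with positive flag curvature}, Forum Math. \textbf{29} (2017); arXiv:1606.02474.

\end{thebibliography}

\end{document}
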